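\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}
\usepackage{cite}

\def\Exp{{\rm E}}
\def\SNR{{\rm SNR}}
\def\ba{{\boldsymbol\alpha}}
\def\cN{{\mathcal N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Network Beamforming with a Direct Link\\ and over Any Number of Hops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies amplify-and-forward beamforming with perfect channel information and a separate power constraint at every node. Jing and Jafarkhani found the optimal power control for two-hop networks without a direct link. For a direct link used in the second step or in both steps, they gave iterations with no guarantee of optimality. We remove this restriction by showing that the problem reduces to maximizing a concave function of two real variables. With $R$ relays, a fraction $1-\varepsilon$ of the globally optimal SNR is reached in $O(R\log(1/\varepsilon))$ operations for all channel values. The earlier iterations are shown to converge to the global optimum, and a solution in radicals is shown to be impossible even for one relay.

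Then we determine how well the problem can be solved in layered networks with $L$ hops and $N$ nodes. The best single route achieves a fraction $1/\lceil L/2\rceil$ of the optimal beamforming rate, up to $O(\log N)$ bits. For every fixed $L\ge3$, achieving any larger fraction is NP-hard, even if a polynomial number of bits may be lost. This confirms a hardness conjecture of Agnihotri, Jaggi, and Chen, and gives the exact approximation threshold for every fixed number of hops.
\end{abstract}

\section{Introduction}
Cooperation gives single-antenna devices some of the protection against fading that an antenna array would provide. One of the simplest forms of cooperation is amplify-and-forward, in which each relay sends a multiple of what it hears. When the channels are known, these multiples can be chosen so that the relays form a beam at the receiver. Each relay forwards noise along with the signal and has its own power limit, so the best choice is not obvious.

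Jing and Jafarkhani \cite{JJ} solved this problem in closed form for two hops and no direct link (DL) between the transmitter and the receiver. Their solution also covers a DL that is used in the first step only. If the DL is used in the second step, the transmitter must divide its power between the two steps. For this case, \cite{JJ} optimizes the relays for a fixed division, and alternates between the division and the relay powers without proving that the optimum is reached. Later work treats second-order channel statistics \cite{HSGL}, two-way relaying \cite{ZZC}, and multiple antennas \cite{TCLW}. Joint designs with a DL in both steps have been studied for multicarrier and multicast systems \cite{MLH,SLP}, by alternating optimization and by successive convex approximation. To our knowledge, the global solution of the DL problem of \cite{JJ} has remained open.

Less is known for more than two hops, an extension proposed in \cite{JJ}. Gomadam and Jafar \cite{GJ} study the correlated relay noise that arises with three hops. Agnihotri, Jaggi, and Chen formulate the problem for general networks and conjecture that it is computationally hard \cite[Remark 4]{AJC1}. Layered networks are treated in \cite{AJC2,AJC3,LC} through decompositions, greedy schemes, and high-SNR bounds. For two hops, Nazaroglu, \"Ozg\"ur, and Fragouli \cite{NOF} show that amplify-and-forward gains only a logarithmic number of bits over the best single relay. Ezzeldin, Sengupta, and Fragouli \cite{ESF} compare the best route in a layered network with the \emph{capacity}, and find that the guaranteed fraction tends to zero as the layers grow. We are not aware of an earlier hardness proof, or of a tight comparison between routing and multi-hop beamforming.

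We address both extensions. For two hops, Theorem \ref{thm-dl} gives the global optimum in all the DL scenarios of \cite{JJ}, and contains the main theorem of that paper as a special case. It rests on a joint concavity that is not visible in the original variables. The same concavity handles tree networks of any depth. For general layered networks with $L$ hops, Theorem \ref{thm-route} shows that the best route achieves $1/\lceil L/2\rceil$ of the optimal rate up to a logarithmic term. Theorem \ref{thm-hard} shows that, for each fixed $L\ge3$, no polynomial-time algorithm guarantees a larger fraction unless ${\rm P}={\rm NP}$.

Section \ref{sec-model} describes the models. Section \ref{sec-dl} solves the two-hop problem, Section \ref{sec-multi} treats more hops, and Section \ref{sec-end} lists what remains open.

\section{Network Models and Problem Statement}
\label{sec-model}
Every node has one antenna. The information symbol $s$ has zero mean and unit power. All noises are $\mathcal{CN}(0,1)$ and are independent of each other and of $s$. Logarithms are to base 2, and $x_+=\max\{x,0\}$.

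The two-hop model is that of \cite{JJ}. There are $R\ge1$ relays. Relay $i$ has channel $f_i$ from the transmitter, channel $g_i$ to the receiver, and power limit $P_i$. The DL is $f_0$. The transmitter spends $tP_0$ on sending $s$ in the first step and $(1-t)P_0$ on repeating it in the second, where $t\in[0,1]$. Relay $i$ forwards its received signal in the second step with power $\alpha_i^2P_i$, where $\alpha_i\in[0,1]$. As shown in \cite{JJ}, nothing is lost by using the whole budget $P_0$ and aligning all phases at the receiver. Write
\[
p_i=|f_i|^2P_0,\qquad q_i=|g_i|^2P_i,\qquad a_i=a_i(t)=\sqrt{\frac{q_i}{1+tp_i}} .
\]
We assume $p_i,q_i>0$, since any other relay can be switched off. Let $d_l=|f_0|^2P_0$ if the DL is used in step $l$, and $d_l=0$ otherwise. Our analysis allows any $d_1,d_2\ge0$. The total receive SNR is
\begin{equation}
\gamma(t,\ba)=d_1t+\frac{\left(\sqrt{d_2(1-t)}+\sum_{i=1}^R\alpha_ia_i\sqrt{tp_i}\right)^2}{1+\sum_{i=1}^R\alpha_i^2a_i^2}.
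\label{snr}
\end{equation}
The problem is to maximize $\gamma$ over $t\in[0,1]$ and $\ba\in[0,1]^R$.

An $L$-hop network has $N$ nodes in layers $0,\dots,L$. Layer $0$ consists of the transmitter, which sends $x_0=s$, and layer $L$ consists of the receiver. Node $j$ hears
\[
r_j=\sum_ih_{ji}x_i+\nu_j,
\]
where $i$ runs over the preceding layer and $\nu_j$ is noise. If $j$ is a relay, it sends $x_j=\omega_jr_j$ with a weight $\omega_j\in\mathbb C$. The power limits are absorbed into the channels, so the weights are feasible if $\Exp|x_j|^2\le1$ for all $j$. Their rate is $\log(1+\SNR)$, where $\SNR$ is measured at the receiver. The problem is to achieve the largest feasible rate, denoted by $C^*$.

\section{Optimal Power Control with a Direct Link}
\label{sec-dl}
Section \ref{sec-dl-result} derives the optimum. Section \ref{sec-dl-disc} discusses its implementation and its relation to \cite{JJ}.

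\subsection{Analytical Result}
\label{sec-dl-result}
For $x,z\ge0$, define
\[
G(x,z)=x-\left(\sqrt x-\sqrt{\frac{z}{1+x}}\right)_+^2 .
\]
It will measure the contribution of a relay whose incoming SNR is $x$.

\begin{lemma}
\label{lem-G}
$G$ is concave on $[0,\infty)^2$ and nondecreasing in $x$. On $(0,\infty)^2$ it is continuously differentiable, with
\begin{equation}
G_x=\frac{\theta(1+\theta x)}{1+x},\qquad G_z=\frac{1-\theta}{\theta(1+x)},\qquad
\theta=\min\left\{1,\sqrt{\frac{z}{x(1+x)}}\right\}.
\label{grad}
\end{equation}
Its Hessian is negative definite where $\theta<1$.
\end{lemma}

\begin{proof}
If $z\ge x(1+x)$, then $G=x$. Otherwise
\[
G=2\sqrt{\frac{xz}{1+x}}-\frac{z}{1+x}.
\]
Differentiation gives (\ref{grad}) in both regions, and the gradients agree on the parabola $z=x(1+x)$. Where $\theta<1$, we have
\[
\theta_x=-\frac{\theta(1+2x)}{2x(1+x)},\qquad \theta_z=\frac1{2\theta x(1+x)},
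\]
and therefore
\[
\nabla^2G=-\frac{1}{2x(1+x)^2}
\left[\begin{array}{cc}\theta(1+4x+4\theta x^2)&-(1+2\theta x)/\theta\\ -(1+2\theta x)/\theta&1/\theta^3\end{array}\right].
\]
The bracketed matrix has a positive diagonal and determinant
\[
\frac{1+4x+4\theta x^2-(1+2\theta x)^2}{\theta^2}=\frac{4x(1-\theta)(1+\theta x)}{\theta^2}>0 .
\]
So $\nabla^2G$ is negative definite. A line meets the parabola at most twice. Hence, along any segment in the open quadrant, the derivative of $G$ is continuous and piecewise nonincreasing, and so nonincreasing. This proves concavity in the open quadrant, and (\ref{grad}) gives monotonicity. Both extend to the boundary by continuity.
\end{proof}

Define $F(t)=\max_{\ba}\gamma(t,\ba)$ and
\[
\Psi(t,v)=d_1t+2\sqrt{d_2(1-t)v}-v+\sum_{i=1}^RG(tp_i,vq_i),\qquad t\in[0,1],\ v\ge0.
\]
For $t\in(0,1]$, let $\phi_i=\sqrt{tp_i}/a_i$, and let $w=w(t)>0$ be the solution of
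\begin{equation}
w=\sqrt{d_2(1-t)}+\sum_{i=1}^Ra_i^2(\phi_i-w)_+ .
\label{eq-w}
\end{equation}
It exists and is unique because the right side is continuous, nonincreasing in $w$, and positive at $w=0$.

The relay powers in the next lemma are those of \cite[Theorems 1 and 2]{JJ}. What we need in addition is the representation of $F$. We obtain it with the standard quadratic transform of a ratio (see \cite{SY}).

\begin{lemma}
\label{lem-fixed}
For $t\in[0,1]$, we have $F(t)=\max_{v\ge0}\Psi(t,v)$. For $t>0$, this maximum is attained only at $v=w(t)^2$, and the unique maximizer of $\gamma(t,\cdot)$ is
\begin{equation}
\alpha_i=\min\{1,\phi_i/w(t)\},\qquad i=1,\dots,R.
\label{eq-alpha}
\end{equation}
It can be computed in $O(R)$ operations.
\end{lemma}

\begin{proof}
For $A\ge0$ and $B>0$, we have $A^2/B=\max_{w\ge0}(2Aw-Bw^2)$. Apply this to (\ref{snr}) and put $y_i=\alpha_ia_iw$. Then $F(t)$ is the maximum of
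\[
d_1t+2w\sqrt{d_2(1-t)}-w^2+\sum_{i=1}^R\left(2y_i\sqrt{tp_i}-y_i^2\right)
\]
over $w\ge0$ and $0\le y_i\le a_iw$. For fixed $w$, the only best choice is $y_i=\min\{\sqrt{tp_i},a_iw\}$, and the $i$th summand then equals $G(tp_i,w^2q_i)$. This proves the first claim. For $t>0$, the derivative of $\Psi(t,w^2)$ in $w$ is twice the right side of (\ref{eq-w}) minus $2w$. So $w(t)$ is the only maximizer, and (\ref{eq-alpha}) follows.

To solve (\ref{eq-w}) without sorting, we use the median search of \cite{Brucker}. Compare the two sides at the median of those $\phi_i$ whose position relative to $w(t)$ is still unknown. This settles at least half of them, and the settled terms are either dropped or merged into one linear function of $w$. Medians take linear time \cite{BFPRT}, so the total work is $O(R+R/2+\cdots)$.
\end{proof}

For $t\in(0,1)$, put $\theta_i=\min\{1,w(t)/\phi_i\}$ and
\begin{equation}
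D(t)=d_1-w(t)\sqrt{\frac{d_2}{1-t}}+\sum_{i=1}^Rp_i\frac{\theta_i(1+\theta_itp_i)}{1+tp_i}.
\label{eq-D}
\end{equation}

\begin{theorem}
\label{thm-dl}
$\Psi$ is jointly concave, $F$ is concave on $[0,1]$, and $F'=D$ on $(0,1)$. The SNR in (\ref{snr}) is globally maximized as follows.
\begin{enumerate}
\item If $d_2=0$, take $t=1$ and use (\ref{eq-alpha}).
\item If $d_2\ge d_1+\sum_ip_i$, take $t=0$ and switch off all relays.
\item If $0<d_2<d_1+\sum_ip_i$, then $D$ has exactly one zero $t^*$ in $(0,1)$. The unique optimum is $t=t^*$ together with (\ref{eq-alpha}), and at least one relay uses its full power.
\end{enumerate}
In the third case, $m\ge1$ bisection steps on the sign of $D$ give an SNR of at least $(1-2^{1-m})F(t^*)$. They use $O(mR)$ arithmetic operations, comparisons, and square roots.
\end{theorem}

\begin{proof}
The geometric mean $\sqrt{(1-t)v}$ is concave, so $\Psi$ is concave by Lemma \ref{lem-G}. Maximizing over $v$ preserves concavity, so $F$ is concave. Fix $t\in(0,1)$ and $v=w(t)^2$. By (\ref{grad}) and Lemma \ref{lem-fixed}, the gradient of $\Psi$ at $(t,v)$ is $(D(t),0)$. Thus, for all $t'\in[0,1]$,
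\[
\Psi(t',v)\le F(t')\le F(t)+D(t)(t'-t),
\]
with equalities at $t'=t$. This shows that $F'(t)=D(t)$. In particular, $D$ is continuous and nonincreasing.

In the first case, $D>0$ and $F$ is continuous on $[0,1]$, so $t=1$ is optimal. In the second case, the Cauchy--Schwarz inequality gives
\[
\gamma(t,\ba)\le d_1t+d_2(1-t)+t\sum_ip_i\le d_2=\gamma(0,{\bf 0}).
\]

Consider the third case. If all $\theta_i$ equal 1, then (\ref{eq-w}) gives $w=\sqrt{d_2(1-t)}$, and hence
\begin{equation}
D(t)=d_1-d_2+\sum_ip_i>0 .
\label{eq-pos}
\end{equation}
This happens for all small $t$, because $\phi_i\to0$ while $w\ge\sqrt{d_2(1-t)}$. As $t\to1$, the bound $w\ge a_1^2\phi_1/(1+a_1^2)$ keeps $w$ away from zero, so $D(t)\to-\infty$. Thus $D$ has a zero $t^*$, which maximizes $F$. By (\ref{eq-pos}), some $\theta_i$ is less than 1 at $t^*$, and that relay has $\alpha_i=1$. Its term in $\Psi$ is strictly concave near $(t^*,w(t^*)^2)$ by Lemma \ref{lem-G}. So the maximizer of $\Psi$ is unique, and Lemma \ref{lem-fixed} gives the uniqueness of $t^*$ and $\ba$.

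After $m$ bisection steps, we have an interval $[t_-,t_+]$ of length $2^{-m}$ that contains $t^*$ and lies in $[0,1/2]$ or in $[1/2,1]$. Since $F$ is concave and nonnegative,
\[
F(t_+)\ge\frac{1-t_+}{1-t^*}F(t^*),\qquad F(t_-)\ge\frac{t_-}{t^*}F(t^*).
\]
Use $t_+$ in the former situation and $t_-$ in the latter. The corresponding ratio is at least $1-2^{1-m}$. Each step costs $O(R)$ by Lemma \ref{lem-fixed}.
\end{proof}

\subsection{Discussion}
\label{sec-dl-disc}
The first case of Theorem \ref{thm-dl} is the result of \cite{JJ}. The other two cases give a simple test. When the DL is used in the second step only, relaying helps if and only if $\sum_{i=1}^R|f_i|^2>|f_0|^2$, whatever the positive values $q_i$ are. When it is used in both steps, relaying always helps. The distributed implementation of \cite{JJ} also carries over: once the receiver broadcasts $t$ and $w(t)$, each relay computes (\ref{eq-alpha}) from its own channels.

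Concavity also justifies Algorithms 1 and 2 of \cite{JJ}, provided that each of their two maximizations is done exactly.

\begin{corollary}
Let $d_2>0$ and $\ba^{(0)}=(1,\dots,1)$. For $n\ge1$, let $t_n$ maximize $\gamma(\cdot,\ba^{(n-1)})$, and let $\ba^{(n)}$ maximize $\gamma(t_n,\cdot)$. Then $\gamma(t_n,\ba^{(n)})$ converges to the global maximum of $\gamma$.
\end{corollary}

\begin{proof}
If $\ba\ne{\bf 0}$, then $\partial\gamma/\partial t$ tends to $+\infty$ as $t\to0$ and to $-\infty$ as $t\to1$. With (\ref{eq-alpha}), induction gives $0<t_n<1$ and $\ba^{(n)}\ne{\bf 0}$. The values $F(t_n)=\gamma(t_n,\ba^{(n)})$ are nondecreasing and bounded. Let $\ell$ be their limit, and let $(\bar t,\bar\ba)$ be a limit point of the iterates. We have $\gamma(t,\ba^{(n)})\le F(t_{n+1})\le\ell$ for all $t$, and $\gamma(t_n,\ba)\le\ell$ for all $\ba$. By continuity, $\gamma(\bar t,\bar\ba)=F(\bar t)=\ell$, and $\bar t$ maximizes $\gamma(\cdot,\bar\ba)$.

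If $\bar t>0$, then $\bar\ba\ne{\bf 0}$ by Lemma \ref{lem-fixed}, so $\bar t<1$. The function $\gamma(\cdot,\bar\ba)$ is stationary at $\bar t$ and touches $F$ from below there. Hence $F'(\bar t)=0$, and $\ell$ is the global maximum. If $\bar t=0$, then $\ell=F(0)=d_2$, which is optimal in the second case of Theorem \ref{thm-dl}. In the third case, (\ref{eq-pos}) gives $F(t)>d_2$ for small $t>0$, contradicting $F(t_n)\le\ell$.
\end{proof}

One might hope to replace the bisection by a closed form, as in the case without a DL. No formula in radicals exists.

\begin{proposition}
For $R=1$ and $p_1=q_1=d_1=d_2=1$, the optimal $t$ is not expressible by radicals over $\mathbb Q$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm-dl}, $\alpha_1=1$ and $t^*$ is a stationary point of
\[
\gamma(t,1)=\frac{1+3t+2\sqrt{t-t^3}}{2+t}.
\]
This means $t^3+6t^2+t-2=5\sqrt{t-t^3}$, so $t^*$ is a root of
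\[
\pi(t)=t^6+12t^5+38t^4+33t^3-23t^2-29t+4 .
\]
Modulo 3, $\pi(t)=(t-1)(t^5+t^4+t+2)$. The quintic factor has no root in $\mathbb F_9$: it equals $2$ at $t=0$, it equals $2t$ if $t^4=1$, and it equals $1$ if $t^4=-1$. So it is irreducible over $\mathbb F_3$. None of $\pm1,\pm2,\pm4$ is a root of $\pi$, and it follows that $\pi$ is irreducible over $\mathbb Q$.

The Galois group of $\pi$ is therefore transitive. By Dedekind's theorem, the factorization modulo 3 shows that it contains a 5-cycle. So it is doubly transitive on six points, and hence primitive. A solvable primitive group has prime-power degree, so this group is not solvable, and no root of $\pi$ is expressible by radicals. These facts from Galois theory can be found in \cite{Cox}.
\end{proof}

\section{Networks with More Than Two Hops}
\label{sec-multi}
Section \ref{sec-tree} extends the concavity to trees. The rest of the section finds the approximation threshold for general layered networks. Throughout, $k=\lceil L/2\rceil$.

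\subsection{Tree Networks}
\label{sec-tree}
Suppose that each relay is heard by only one node. In this subsection we also allow direct links to all layers. The transmitter sends $\sqrt{t_l}\,s$ in step $l$, where $\sum_lt_l\le1$, and each node of layer $l$ hears it through an arbitrary channel.

\begin{corollary}
In such a network, the largest receive SNR is a concave function of $(t_1,\dots,t_L)$, and it can be evaluated in $O(N)$ operations.
\end{corollary}

\begin{proof}
Consider a node of layer $l$ whose direct link has SNR $\sigma_0$, a multiple of $t_l$. Let the relays that it hears have incoming SNRs $\sigma_i$ and squared channel magnitudes $q_i$. These relays are fed by disjoint subtrees, so their noises are independent. By the proof of Lemma \ref{lem-fixed}, the best SNR at the node is
\[
\max_{v\ge0}\Big\{2\sqrt{\sigma_0v}-v+\sum_iG(\sigma_i,vq_i)\Big\}.
\]
By Lemma \ref{lem-G}, this is concave and nondecreasing in $(\sigma_0,\sigma_1,\dots)$. So it is optimal to maximize the SNR at each node in turn, and concavity passes from layer to layer. The work at a node is linear in the number of its incoming links.
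\end{proof}

\subsection{Performance of the Best Route}
We return to the general $L$-hop model of Section \ref{sec-model}. A \emph{route} uses one relay in each layer, at full power, and switches off the others. A hop with channel $h$ multiplies the fraction of received power that is signal by $|h|^2/(1+|h|^2)$. So a route with channels $h_1,\dots,h_L$ satisfies
\[
\frac{\SNR}{1+\SNR}=\prod_{l=1}^L\frac{|h_l|^2}{1+|h_l|^2}.
\]
The best route can thus be found by dynamic programming. Denote its rate by $C_{\rm route}$. If $T=\min_l|h_l|^2$, the product lies between $1-L/(1+T)$ and $T/(1+T)$, which gives
\begin{equation}
\frac{1+T}{L}\le1+\SNR\le1+T .
\label{eq-chain}
\end{equation}

The next proof uses a cut made of weak links, as in \cite{NOF,ESF}. The additional observation is that a scalar symbol can gain from crossing this cut only once every two hops.

\begin{theorem}
\label{thm-route}
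Every $L$-hop network with $N$ nodes satisfies
\[
C_{\rm route}\ge\frac{C^*}{\lceil L/2\rceil}-\log(LN^3).
\]
\end{theorem}

\begin{proof}
Let $T$ be the maximum, over all routes, of $\min_l|h_l|^2$. Let $\mathcal A$ consist of the transmitter and the nodes reachable from it through links with $|h|^2>T$. Let $\mathcal B$ be the set of remaining nodes. The receiver is in $\mathcal B$, and every link from $\mathcal A$ to $\mathcal B$ has $|h|^2\le T$.

Fix feasible weights. The SNR does not depend on the distribution of $s$, so take $s\sim\mathcal{CN}(0,1)$. The rate is then the mutual information between $s$ and the signal at the receiver. For $j\in\mathcal B$, define
\[
\tilde r_j=\sum_{i\in\mathcal A}h_{ji}x_i+\nu_j=r_j-\sum_{i\in\mathcal B}h_{ji}\omega_ir_i .
\]
By induction on the layers, the $\tilde r_j$ determine all $r_j$ with $j\in\mathcal B$. For $m=1,\dots,k$, let $Y_m$ be the vector of those $\tilde r_j$ whose node is in layer $2m-1$ or $2m$. The rate is at most
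\[
I(s;Y_1,\dots,Y_k)=\sum_{m=1}^kI(s;Y_m\mid Y_{<m}).
\]

Write $Y_m=X_m+Z_m$, where $Z_m$ collects the noises $\nu_j$ of these nodes. The vector $X_m$ involves only the signals sent by nodes of $\mathcal A$ in layers $2m-2$ and $2m-1$. None of these nodes is downstream of a node of $\mathcal B$ in layer $2m-1$ or $2m$. So $Z_m$ is independent of $(s,X_m,Y_{<m})$.

Let $s'$ be $s-\Exp[s\mid Y_{<m}]$, scaled to unit variance. All variables are jointly circularly symmetric Gaussian, so
\[
X_m=\Exp[X_m\mid Y_{<m}]+{\bf b}s'+W
\]
for a constant vector ${\bf b}$ and a vector $W$ independent of $(s',Y_{<m})$. Therefore
\[
I(s;Y_m\mid Y_{<m})=\log\left(1+{\bf b}^H({\bf I}+\Exp WW^H)^{-1}{\bf b}\right)\le\log(1+\|{\bf b}\|^2).
\]
The vector $X_m$ has at most $N$ entries, each of root mean square at most $N\sqrt T$. So $\|{\bf b}\|^2\le\Exp\|X_m\|^2\le N^3T$, and $C^*\le k\log(1+N^3T)$. Finally, (\ref{eq-chain}) gives $C_{\rm route}\ge\log((1+T)/L)$.
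\end{proof}

\subsection{A Hard Three-Hop Network}
Beamforming can beat routing because a relay that hears two copies of $s$ with opposite signs receives only noise. It can describe that noise accurately even over a weak link, and the noise can then be cancelled at the receiver. This is the mechanism of the Schalkwijk--Kailath feedback scheme \cite{SK}. We arrange that the cancellation succeeds only along a path that avoids certain pairs of nodes. Deciding whether such a path exists is NP-complete \cite{GMO}, and we use a version of the standard reduction from 3-SAT.

Let $\Phi$ be a formula with $\kappa\ge1$ clauses, each having three literals on distinct variables. We build a bipartite graph with sides $\mathcal I$ and $\mathcal J$. Place \emph{junction} nodes of $\mathcal J$ in a row, with one gap between consecutive junctions for each variable and one for each clause. Bridge the gaps by internally disjoint paths, called \emph{branches}:
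\begin{itemize}
\item A variable has two branches, labelled true and false. Each has $2\kappa+2$ edges, and so has $\kappa$ interior nodes in $\mathcal J$, one reserved for each clause.
\item A clause has one branch for each literal. It has two edges, and its interior node is in $\mathcal I$.
\end{itemize}
Call the first junction $j^*$, and join the last junction to a new node $i^*\in\mathcal I$. All edges so far are \emph{ordinary}. For each literal of each clause, add a \emph{conflict} edge. It joins the interior node of that literal's branch to the node reserved for the clause on the variable branch that makes the literal false.

The conflict edges form a matching. Their endpoints differ from $i^*$ and $j^*$, and each has exactly two ordinary edges. Call a path from $j^*$ to $i^*$ \emph{good} if it uses ordinary edges only and does not contain both ends of any conflict edge. A good path selects a truth assignment and a true literal in each clause. So one exists if and only if $\Phi$ is satisfiable. Moreover, no edge of the graph joins two nonconsecutive nodes of a good path. Let $n$ be the number of nodes, and note that $n\ge6$.

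Given $K,Q\ge1$, we turn the graph into a three-hop network with relay layers $\mathcal I$ and $\mathcal J$. The channel from the transmitter to $i\in\mathcal I$ is a number $f_i\ge0$. Between the layers, $h_{ji}=K$ on ordinary edges, $h_{ji}=K^2$ on conflict edges, and $h_{ji}=0$ otherwise. The channel from $j\in\mathcal J$ to the receiver is $g_j=Q$, except that $g_{j^*}=K$.

\begin{lemma}
\label{lem-yes}
Suppose that $\Phi$ is satisfiable, that $f_i\ge K/Q\ge1$ for all $i$, and that $f_{i^*}\ge K$. Then some feasible real weights give $\sqrt{\SNR}\ge K/n$.
\end{lemma}

\begin{proof}
Let $j_0,i_1,j_1,\dots,j_{m-1},i_m$ be a good path, with $j_0=j^*$ and $i_m=i^*$. Set
\[
\omega_{i_l}=\frac{(-1)^l}{2f_{i_l}},\qquad\omega_{j_l}=\frac{(-1)^l}{2g_{j_l}},
\]
and switch off all other relays. Relay $i_l$ sends $(-1)^l(s+\nu_{i_l}/f_{i_l})/2$, which has power at most $1/2$. For $l\ge1$, relay $j_l$ hears $K(x_{i_l}+x_{i_{l+1}})+\nu_{j_l}$. The symbol $s$ cancels, so the received power is at most $1+Q^2/2$. Relay $j_0$ hears $Kx_{i_1}+\nu_{j_0}$, which has power at most $1+K^2/2$. The weights are therefore feasible.

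At the receiver, the sum $\sum_l(-1)^lr_{j_l}/2$ telescopes to
\[
-\frac K4\left(s+\frac{\nu_{i^*}}{f_{i^*}}\right)+\frac12\sum_{l=0}^{m-1}(-1)^l\nu_{j_l}.
\]
Including the receiver's own noise, the noise power is at most $1/16+m/4+1$. Since $2m\le n$, we get $\SNR\ge K^2/(17+2n)\ge K^2/n^2$.
\end{proof}

\begin{lemma}
\label{lem-no}
Suppose that $\Phi$ is unsatisfiable, that $U\ge Q$, and that $f_i\le U$ for all $i\ne i^*$. Then all feasible complex weights give $\sqrt{\SNR}\le4nU$.
\end{lemma}

\begin{proof}
The noise power at the receiver is
\[
\Delta=1+\sum_jg_j^2|\omega_j|^2+\sum_i|\omega_i|^2\Big|\sum_jg_j\omega_jh_{ji}\Big|^2 .
\]
Put $\mu_i=f_i\omega_i$, $\eta_j=g_j\omega_j/\sqrt\Delta$, and $M_{ji}=\eta_jh_{ji}\mu_i$. Then
\[
\sqrt{\SNR}=\Big|\sum_{j,i}M_{ji}\Big|,\qquad|\mu_i|\le1,\qquad|\eta_j|\le1.
\]
For $i\ne i^*$ and $j\ne j^*$, we have
\begin{equation}
\Big|\sum_{j'}M_{j'i}\Big|\le f_i\le U,\qquad
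\Big|\sum_{i'}M_{ji'}\Big|\le g_j\le U,\qquad
|M_{ji}|\le g_jf_i\le U^2 .
\label{eq-sums}
\end{equation}
The first bound holds because the contribution of $\nu_i$ to $\Delta$ is at most $\Delta$. The other two hold because $\Delta\ge1$, and because $s$ and $\nu_i$ each contribute at most 1 to the transmit power of relay $j$.

On a conflict edge, the last bound gives $|\eta_j\mu_i|\le U^2/K^2$. So $|\eta_j|\le U/K$ or $|\mu_i|\le U/K$. Mark one endpoint for which this holds. The two ordinary edges at a marked node have $|M_{ji}|\le U$. By the row or column bound in (\ref{eq-sums}), its conflict edge has $|M_{ji}|\le3U$. Thus the sum of $|M_{ji}|$ over the edges at a marked node is at most $5U$. There are at most $n/2$ marked nodes.

Let $\mathcal W$ be the component of $j^*$ after the marked nodes are deleted. Every conflict edge has a marked end, so a path from $j^*$ to $i^*$ inside $\mathcal W$ would be good. Hence $i^*\notin\mathcal W$. Now
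\[
\sum_{j,i}M_{ji}=\sum_{j\notin\mathcal W}\sum_iM_{ji}+\sum_{i\in\mathcal W}\sum_jM_{ji}
+\sum_{j\in\mathcal W,\,i\notin\mathcal W}M_{ji}-\sum_{j\notin\mathcal W,\,i\in\mathcal W}M_{ji}.
\]
The first two terms consist of at most $n$ row and column sums, none belonging to $j^*$ or $i^*$. Together they have modulus at most $nU$. The last two terms run over the edges leaving $\mathcal W$, each of which ends at a marked node. Together they have modulus at most $5nU/2$.
\end{proof}

\subsection{Any Number of Hops}
We now nest the construction. Each level adds two hops. For a satisfiable formula, it multiplies $\sqrt{\SNR}$ by about $Q$. For an unsatisfiable one, it gains at most a factor $4n$.

Fix $L\ge3$, and let $Q=n2^b$ for a positive integer $b$. Let $\cN_1$ be a chain of links with channel $2Q$, having one link if $L$ is odd and two if $L$ is even. For $m=2,\dots,k$, build $\cN_m$ from the three-hop network with
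\[
K=K_m=Q^m/n^{m-2}
\]
as follows. Replace the link from the transmitter to each $i\ne i^*$ by a separate copy of $\cN_{m-1}$, with $i$ in the role of its receiver. Replace the link to $i^*$ by a chain with as many hops as $\cN_{m-1}$, each with channel $LK_m$. These subnetworks share only the transmitter. The network $\cN_k$ has exactly $L$ hops and nonnegative integer channels. Its number of nodes does not depend on $b$, and is $O(n^{k-1})$ for fixed $L$.

\begin{lemma}
\label{lem-gap}
If $\Phi$ is satisfiable, then $\cN_k$ has $C^*\ge2kb$. Otherwise, it has $C^*\le2b+2k\log(4n)$.
\end{lemma}

\begin{proof}
Let $S_m$ be the largest feasible value of $\sqrt{\SNR}$ in $\cN_m$. We show by induction that
\[
S_m\ge Q^m/n^{m-1}\ \mbox{ if $\Phi$ is satisfiable},\qquad
S_m\le2Q(4n)^{m-1}\ \mbox{ if it is not}.
\]
For $m=1$, (\ref{eq-chain}) gives the lower bound. The upper bound holds because the first relay, or the receiver if there is no relay, has incoming SNR $4Q^2$.

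Let $m\ge2$, and fix feasible weights in the subnetworks that feed $\mathcal I$. Node $i$ then hears a nonzero complex multiple of $f_is+\nu_i'$, where $f_i^2$ is its incoming SNR. The $\nu'_i$ are independent $\mathcal{CN}(0,1)$ variables, since the subnetworks have no relay in common. The multiple can be absorbed into $\omega_i$, so Lemmas \ref{lem-yes} and \ref{lem-no} apply with these $f_i$.

If $\Phi$ is satisfiable, we can obtain $f_i\ge Q^{m-1}/n^{m-2}=K_m/Q\ge1$ for all $i\ne i^*$. By (\ref{eq-chain}), we can also obtain $f_{i^*}\ge K_m$. Lemma \ref{lem-yes} gives $S_m\ge K_m/n$. If $\Phi$ is unsatisfiable, apply Lemma \ref{lem-no} with $U=2Q(4n)^{m-2}$. This completes the induction.

For $m=k$, the two bounds give $1+S_k^2\ge4^{kb}$ and $1+S_k^2\le4^b(4n)^{2k}$, respectively.
\end{proof}

\begin{theorem}
\label{thm-hard}
Fix $L\ge3$, $\varepsilon>0$, and $c>0$. Unless ${\rm P}={\rm NP}$, no polynomial-time algorithm finds, for every $L$-hop network with nonnegative integer channels given in binary, feasible weights with rate at least
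\[
\left(\frac1{\lceil L/2\rceil}+\varepsilon\right)C^*-N^c .
\]
Nor can such an algorithm always output a number between this value and $C^*$.
\end{theorem}

\begin{proof}
Given $\Phi$, construct $\cN_k$ with an integer $b$ of polynomial magnitude such that $2\varepsilon kb>N^c+2k\log(4n)$. The channels have $O(b+\log n)$ bits, so this takes polynomial time. If $\Phi$ is satisfiable, Lemma \ref{lem-gap} shows that the algorithm returns a rate of at least
\[
2b+2\varepsilon kb-N^c>2b+2k\log(4n).
\]
If $\Phi$ is unsatisfiable, then $C^*\le2b+2k\log(4n)$. The SNR of given weights, with rational real and imaginary parts, can be computed exactly and compared with $4^b(4n)^{2k}-1$. So either kind of output would decide 3-SAT.
\end{proof}

If the additive loss $N^c$ is replaced by $c\log N$, we may take $b=O(\log n)$, and all channels are then polynomially bounded. So the problem is strongly NP-hard. The weights in Lemma \ref{lem-yes} are real, and the reduction applies equally to the real-valued model of \cite{AJC1,AJC2}. It thus confirms the conjecture of \cite{AJC1}, already for directed layered networks with three hops.

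The construction also shows, with no complexity assumption, that the factor in Theorem \ref{thm-route} is tight. By induction, every route in $\cN_m$ contains a channel of at most $2Q$. Indeed, a route either passes through a copy of $\cN_{m-1}$, or passes through $i^*$ and then reaches the receiver over a channel equal to $Q$. So $C_{\rm route}\le\log(1+4Q^2)$. For a fixed satisfiable $\Phi$, Theorem \ref{thm-route} and Lemma \ref{lem-gap} then give $C_{\rm route}/C^*\to1/k$ as $b\to\infty$.

\section{Conclusions and Future Work}
\label{sec-end}
Two-hop network beamforming with separate power constraints can be solved globally in every direct-link scenario of \cite{JJ}, at a cost that is linear in the number of relays and logarithmic in the accuracy. The underlying concavity persists for any number of hops if each relay is heard by only one node. In general layered networks, the problem becomes hard at three hops. For every fixed $L$, the largest fraction of the optimal rate that can be guaranteed in polynomial time, up to $O(\log N)$ bits, is exactly $1/\lceil L/2\rceil$ unless ${\rm P}={\rm NP}$. Choosing the best route attains it.

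Several questions remain. The size of our reduction is exponential in $L$. It rules out every constant fraction when $L$ is part of the input, but it does not determine the threshold as a function of $N$ in that case. We have not determined the smallest additive loss with which the fraction $1/\lceil L/2\rceil$ can be achieved efficiently. The hardness is also a worst-case statement, and typical fading channels may be easier. Finally, as in \cite{JJ}, the transmitter repeats one symbol over the DL. It would be interesting to know whether concavity survives when it may send new information in the second step.

\end{document}
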